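\documentclass[reqno,a4paper,oneside,12pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\pf}{\noindent{\bf Proof.} }

\begin{document}

\title[Divided differences and the elliptic formal group law.]
{Divided differences, the elliptic formal group law\\ and integral Hirzebruch genera.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction.}

Formal group laws link the arithmetic of plane cubics with the topology of manifolds. The addition of points on the cubic
\begin{equation}\label{cubic}
y^2+\mu_1xy+\mu_3y=x^3+\mu_2x^2+\mu_4x+\mu_6,
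\end{equation}
expanded at the point at infinity, is a formal group law over $E=\Z[\mu_1,\mu_2,\mu_3,\mu_4,\mu_6]$, and the exponential of this law defines a Hirzebruch genus. The main theorem of V.~M.~Buchstaber and E.~Yu.~Bunkova \cite{BB} describes these objects for five independent parameters. It gives an explicit formula for the law, gives a differential equation and a closed expression for the exponential, and concludes that the genus takes values in $E$ on all stably complex manifolds. We give a short proof of all these statements (Theorems \ref{law}, \ref{formula}, \ref{ode}, \ref{wp} and \ref{genus}).

The proof rests on one observation. Near infinity the curve is the graph of a series $s(t)$, and three of its points are collinear when the second divided difference $S=s[t_1,t_2,t_3]$ vanishes. Since $S=t_1+t_2+t_3+\cdots$, the third point is a series over $E$. Since the curve is a cubic, the differential of $S$ along $S=0$ is a unit times $dg(t_1)+dg(t_2)+dg(t_3)$, where $g$ is the elliptic integral. Integrality, associativity and the logarithm thus come together, before any addition formula is written. We do not assume that the curve is a group, and we use neither the Riemann--Roch theorem nor the theorems of Lazard and Quillen. The only non-elementary input is the theorem of Milnor and Novikov on generators of the complex cobordism ring.

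We also reprove, in a few lines each, the theorems of \cite{BB} on the Hurwitz integrality of the sigma function and of the exponential of the general Krichever genus. For the sigma function we obtain the smallest possible ring, $\Z[g_2/2,6g_3]$, which was conjectured in \cite{Bun}.

Section 1 fixes the notions used. The main theorem is proved in sections 2 and 4. Sections 3 and 5 concern Hurwitz series and are not needed for it.

\tableofcontents

\section{\bf Basic notions.}

Throughout, $A$ is a commutative torsion-free ring with $1$.

\subsection{Hurwitz series.}
Denote by $HA$ the set of series $\sum c_ku^k/k!$ with all $c_k\in A$. It is a ring, closed under differentiation and under integration from $0$. The following facts go back to Hurwitz \cite{Hur}.

\begin{lemma}\label{hur}
{\rm(a)} If $h\in HA$ and $h(0)=0$, then all $h^k/k!$ and $\exp h$ lie in $HA$.

{\rm(b)} If $r=u+\cdots\in(A\otimes\Q)[[u]]$ satisfies $r''=\sum_k c_kr^k/k!$ with $c_k\in A$, then $r\in HA$.
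\end{lemma}

\pf (a) follows by induction from $h^k/k!=\int_0^u h'\,h^{k-1}/(k-1)!\,du$. In (b), suppose that $r$ agrees with a Hurwitz series through order $j\ge1$. By (a) so does $r''$, and hence $r$ does so through order $j+2$. \qed

\subsection{Formal group laws.}\label{fgl}
Let $g(t)=t+\cdots$ be a series over $A\otimes\Q$, and let $f$ be its inverse under composition. The series $F(t_1,t_2)=f(g(t_1)+g(t_2))$ is commutative and associative, and $F(t,0)=t$. So it is a formal group law over $A$ as soon as its coefficients lie in $A$. Its {\it logarithm} is $g$ and its {\it exponential} is $f$.

We shall use the formal implicit function theorem. If $\Theta\in A[[z_1,\dots,z_k,w]]$, $\Theta(0)=0$ and $\Theta_w(0)=1$, then $\Theta=0$ has a unique solution $w\in A[[z_1,\dots,z_k]]$ without constant term. Indeed, the equation determines $w$ degree by degree, with no division.

\subsection{Divided differences.}
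For $s(t)=\sum c_kt^k\in A[[t]]$ put $s[z_0]=s(z_0)$ and
\[
s[z_0,\dots,z_j]=\frac{s[z_0,\dots,z_{j-2},z_j]-s[z_0,\dots,z_{j-1}]}{z_j-z_{j-1}}
=\sum_{k\ge j}c_k\,h_{k-j}(z_0,\dots,z_j),
\]
where $h_d$ is the sum of all monomials of degree $d$. These are symmetric series over $A$. Let $\ell(t)=s(t_1)+(t-t_1)s[t_1,t_2]$, $S=s[t_1,t_2,t_3]$ and $W(t)=s[t_1,t_2,t_3,t]$. The definition and the symmetry give Newton's formulas
\begin{equation}\label{newton}
s(t)-\ell(t)=(t-t_1)(t-t_2)\bigl(S+(t-t_3)W(t)\bigr),\qquad
W(t_i)=\frac{\partial S}{\partial t_i}.
\end{equation}

\subsection{Hirzebruch genera.}\label{genera}
A series $f(u)=u+\cdots$ over $A\otimes\Q$ defines a ring homomorphism $L_f\colon\Omega_U\to A\otimes\Q$ on the complex cobordism ring:
\[
L_f(M)=\Bigl\langle\prod_k\frac{u_k}{f(u_k)},[M]\Bigr\rangle,
\]
where $u_k$ are the Chern roots of the stable tangent bundle of $M$. For $i,j\ge0$ with $i+j\ge1$, let $H_{ij}\subset\CP^i\times\CP^j$ be a smooth hypersurface of bidegree $(1,1)$. We use the following result of Milnor and Novikov (\cite{Mil}, \cite{Nov}; see \cite[Ch.~VII]{Sto}):
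\begin{center}
{\it the classes of the $H_{ij}$ generate the ring $\Omega_U$.}
\end{center}
In \cite{BB} the passage from formal groups to genera is made through the stronger theorem of Quillen \cite{Qui}, which identifies $\Omega_U$ with the Lazard ring. Neither result involves elliptic curves.

\section{\bf The formal group law of the cubic.}

The $\mu_i$ are independent variables unless stated otherwise. Identities over $E$ remain true for any values of the parameters, including those which make the cubic singular.

\subsection{Tate coordinates.}
In the coordinates $t=-x/y$, $s=-1/y$ the point at infinity is $O=(0,0)$, and (\ref{cubic}) becomes $G(t,s)=0$, where
\[
G(t,s)=sR(t,s)-t^3,\qquad R(t,s)=1-\mu_1t-\mu_2t^2-\mu_3s-\mu_4ts-\mu_6s^2.
\]
The branch through $O$ is a series $s(t)=t^3+\cdots\in E[[t]]$. Put
\[
\rho(t)=G_s(t,s(t))=1-\mu_1t-\mu_2t^2-2\mu_3s(t)-2\mu_4ts(t)-3\mu_6s(t)^2,
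\]
\[
g(t)=\int_0^t\frac{dt}{\rho(t)},\qquad f=g^{-1}.
\]
The line through the points $P_i=(t_i,s(t_i))$, $i=1,2$, is
\[
s=\ell(t)=mt+b,\qquad m=s[t_1,t_2],\quad b=s(t_1)-mt_1.
\]
Here $m$ and $b$ are nonzero elements of $E[[t_1,t_2]]$ without constant term. The polynomial $-G(t,\ell(t))$ is cubic in $t$, with leading coefficient
\[
\xi(m)=1+\mu_2m+\mu_4m^2+\mu_6m^3.
\]
Let $P_3$ be the third point of the curve on this line. By definition, the {\it general elliptic formal group law} $F_\mu(t_1,t_2)$ is the $t$-coordinate of the third point of the curve on the line through $P_3$ and $O$.

\subsection{Three points on a line.}

\begin{lemma}\label{main}
There is a series $t_3=\tau(t_1,t_2)=-t_1-t_2+\cdots\in E[[t_1,t_2]]$ such that $\ell(t_3)=s(t_3)$ and
\begin{gather}
t^3-\ell(t)R(t,\ell(t))=\xi(m)(t-t_1)(t-t_2)(t-t_3),\label{fact}\\
g(t_1)+g(t_2)+g(t_3)=0.\label{abel}
\end{gather}
\end{lemma}

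\pf As $s(t)=t^3+\cdots$, we have $S=t_1+t_2+t_3+\cdots$. Define $t_3$ by the equation $S=0$, and put $\Pi(t)=(t-t_1)(t-t_2)(t-t_3)$. Then (\ref{newton}) gives $s(t)-\ell(t)=W(t)\Pi(t)$. In particular the cubic polynomial $-G(t,\ell(t))$ has the three distinct roots $t_1,t_2,t_3$ in the domain $E[[t_1,t_2]]$. This proves (\ref{fact}).

Write $G(t,s)=(s-s(t))\,U(t,s)$ with $U\in E[[t]][s]$, so that $U(t,s(t))=\rho(t)$. Substituting $s=\ell(t)$ and cancelling $\Pi(t)$, we get $U(t,\ell(t))W(t)=\xi(m)$. At $t=t_i$ this reads
\begin{equation}\label{key}
\rho(t_i)\,\frac{\partial S}{\partial t_i}=\xi(m),\qquad i=1,2,3.
\end{equation}
Hence $0=dS=\xi(m)\sum_i dg(t_i)$. So $\sum_i g(t_i)$ is constant, and it vanishes at the origin. \qed

\medskip
Substitute $(t_3,0)$ for $(t_1,t_2)$ in the lemma. The line $s=\ell(t)$ becomes the line through $P_3$ and $O$. Therefore $F_\mu=\tau(t_3,0)\in E[[t_1,t_2]]$, and two applications of (\ref{abel}) give $g(F_\mu)=-g(t_3)=g(t_1)+g(t_2)$. By section \ref{fgl} we have proved:

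\begin{theorem}\label{law}
The series $F_\mu$ is a formal group law over $E$, with logarithm $g$ and exponential~$f$.
\end{theorem}

\begin{example}
If only $\mu_1$ is nonzero, then $s(t)=t^3/(1-\mu_1t)$ and $1+\mu_1S=\prod_i(1-\mu_1t_i)^{-1}$. The equation $S=0$ is the multiplicative group law, and $F_\mu=t_1+t_2-\mu_1t_1t_2$.
\end{example}

Theorem \ref{law} is classical, see \cite{Tat}. The standard proof \cite[IV.1]{Sil}, which \cite{BB} follows, computes $t_3$ from the coefficients of the cubic and takes associativity from the group structure of the curve. The logarithm then needs a separate argument: the invariance of the differential \cite[III.5]{Sil}, or differentiation of the addition formula \cite{BB}. Elementary proofs of associativity are given in \cite{AX}, \cite{Zwe} and \cite{Wu}. They treat the whole curve, which is more than is needed here, and they do not produce the logarithm.

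The closest earlier argument is Abel's. Relation (\ref{abel}) is his theorem for a cubic, and the idea of deducing addition laws from such relations is also his, see \cite{Gri}. The usual proof differentiates the roots $t_i$ of the cubic polynomial and sums three fractions with denominators $\Pi'(t_i)$. Identity (\ref{key}), which we have not met in the literature, replaces that summation. It has no denominators, and it concerns the same series $S$ that gives integrality.

\subsection{The explicit formula.}
As in \cite{BB}, the formula comes from the coefficients of (\ref{fact}), but only the two lowest are needed. We have $R(t,mt+b)=\eta_0-\eta_1t+O(t^2)$, where
\[
\eta_0=1-\mu_3b-\mu_6b^2,\qquad \eta_1=\mu_1+\mu_3m+\mu_4b+2\mu_6mb.
\]
The value and the logarithmic derivative of (\ref{fact}) at $t=0$ give
\[
\frac{b}{t_3}=\frac{t_1t_2\,\xi(m)}{\eta_0},\qquad
-\frac mb-\frac1{t_3}=\frac1{t_1}+\frac1{t_2}-\frac{\eta_1}{\eta_0}.
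\]
The line through $P_3$ and $O$ is $s=nt$ with $n=m+b/t_3$. For this line the coefficient of $t$ in (\ref{fact}) gives $-n=\xi(n)\,t_3F_\mu$. So $\xi(n)F_\mu=-n/t_3$ is the product of the two quantities just displayed, and we obtain:

\begin{theorem}\label{formula}
With $n=m+t_1t_2\,\xi(m)/\eta_0$,
\[
F_\mu(t_1,t_2)=\bigl((t_1+t_2)\eta_0-t_1t_2\,\eta_1\bigr)\,\frac{\xi(m)}{\xi(n)\,\eta_0^{\,2}}.
\]
\end{theorem}

This is the formula of \cite{BB}, where $\xi$, $\eta_0$ and $\eta_1$ are written out.

\subsection{The differential equation of the exponential.}
By the definition of $g$, the exponential is the unique solution of $f'=\rho(f)$, $f(0)=0$. To remove $s(t)$ from this equation we use that the discriminant of a cubic is unchanged by a shift of the variable. Put $M=1-\mu_1t-\mu_2t^2$ and $N=\mu_3+\mu_4t$. Then
\[
-G(t,s)=\mu_6s^3+Ns^2-Ms+t^3,\qquad -G(t,s(t)+z)=\mu_6z^3+Kz^2-\rho z,
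\]
where $K=N+3\mu_6s(t)$. From $\rho=M-2Ns(t)-3\mu_6s(t)^2$ we get $K^2=N^2+3\mu_6(M-\rho)$. The second cubic has discriminant $\rho^2(K^2+4\mu_6\rho)$, so
\begin{equation}\label{disc}
\rho^2(\mu_6\rho+3\mu_6M+N^2)=M^2N^2+4\mu_6M^3-4N^3t^3-18\mu_6MNt^3-27\mu_6^2t^6.
\end{equation}

\begin{theorem}\label{ode}
The exponential is the unique series over $E\otimes\Q$ with $f(0)=0$, $f'(0)=1$ and
\begin{equation}\label{eq}
\mu_6\bigl[f'^3+3Mf'^2-4M^3+18MNf^3+27\mu_6f^6\bigr]=-N^2\bigl[f'^2-M^2+4Nf^3\bigr],
\end{equation}
where $M=M(f)$ and $N=N(f)$. For $\mu_3=\mu_4=\mu_6=0$ it is determined by $f'=M(f)$, $f(0)=0$.
\end{theorem}

\pf Equation (\ref{eq}) is (\ref{disc}) at $t=f(u)$. Write it as $Q(f,f')=0$, where $Q$ is the left side minus the right side. By (\ref{disc}), $Q(t,z)=(z-\rho(t))V(t,z)$, and $V(0,1)=Q_z(0,1)=9\mu_6+2\mu_3^2\ne0$. So every solution with the given initial values satisfies $f'=\rho(f)$. In the last case $\rho=M$. \qed

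\begin{rem}
For complex values of the parameters $f$ still satisfies (\ref{eq}). The proof of uniqueness applies when $9\mu_6+2\mu_3^2\ne0$, and also when $\mu_3=\mu_6=0\ne\mu_4$ after division by $N^2$. Some such restriction, not mentioned in \cite{BB}, is necessary. If $\mu_3=3$, $\mu_6=-2$ and the other parameters vanish, then (\ref{eq}) is $(f'-1)^2(2f'+1)=108f^6$, which has two solutions, with $f'=1\pm6f^3+\cdots$. The equation $f'=\rho(f)$ determines $f$ in all cases.
\end{rem}

\subsection{The exponential and the Weierstrass function.}
Put
\begin{gather*}
a_1=\frac{\mu_1}2,\qquad a_2=\frac{\mu_1^2+4\mu_2}{12},\qquad a_3=-\mu_3,\qquad
a_4=6a_2^2-\mu_1\mu_3-2\mu_4,\\
a_6=\mu_3^2+4\mu_6,\qquad g_2=2a_4,\qquad g_3=4a_2^3-2a_2a_4-a_6.
\end{gather*}
The expansion of the Weierstrass function $\wp(u)=\wp(u;g_2,g_3)$ is the unique Laurent series $u^{-2}+\cdots$ with $\wp'^2=4\wp^3-g_2\wp-g_3$.

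Regard $t=f(u)$, $s=s(f(u))$, $x=t/s$ and $y=-1/s$ as series in $u$. Then $t'=G_s$, and $G=0$ gives $s'=-G_t$. Since $tG_t+sG_s=3G-2s+\mu_1ts+\mu_3s^2$, we find
\[
x'=\frac{sG_s+tG_t}{s^2}=2y+\mu_1x+\mu_3.
\]
Completing the square in (\ref{cubic}), we get
\begin{equation}\label{xprime}
x'^2=4x^3+12a_2x^2+(12a_2^2-2a_4)x+a_6=4(x+a_2)^3-g_2(x+a_2)-g_3.
\end{equation}
As $x=u^{-2}+\cdots$, it follows that $x=\wp-a_2$. Finally $1/f=-y/x$, and we obtain:

\begin{theorem}\label{wp}
The exponential of $F_\mu$ is given by
\begin{equation}\label{exp}
\frac1{f(u)}=a_1-\frac12\,\frac{\wp'(u)+a_3}{\wp(u)-a_2}.
\end{equation}
\end{theorem}

\section{\bf Hurwitz series attached to the cubic.}

\subsection{The series $x^{-1/2}$.}
Let $r(u)=(\wp(u)-a_2)^{-1/2}=u+O(u^3)$. Dividing (\ref{xprime}) by $4x^3$, and then differentiating, we get
\begin{gather}
r'^2=1+3a_2r^2+\Bigl(3a_2^2-\frac{a_4}2\Bigr)r^4+\frac{a_6}4\,r^6,\label{r1}\\
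r''=3a_2\,r+6(6a_2^2-a_4)\frac{r^3}{3!}+90a_6\frac{r^5}{5!}.\label{r2}
\end{gather}
By Lemma \ref{hur}(b), $r$ is a Hurwitz series over $\Z[a_2,a_4,6a_6]$.

\subsection{The sigma function.}
The series $\sigma(u)=u+O(u^3)$ is determined by $(\ln\sigma)''=-\wp$. In \cite{BB} it is shown to be a Hurwitz series over $\Z[g_2/2,2g_3]$, by combining Weierstrass's recursion with a theorem of \^Onishi \cite{Oni}, whose proof uses the fundamental $2$-form of the curve. Another proof of \^Onishi's theorem, through tau functions, is presented in \cite{AB}. We divide $\sigma$ by a local parameter and integrate twice, as is done for the $p$-adic sigma function in \cite{MST}. The parameter $r$ makes the integrand a polynomial.

\begin{theorem}\label{sigma}
The sigma function is a Hurwitz series over $\Z[g_2/2,6g_3]$.
\end{theorem}

\pf Take $\mu_1=\mu_2=\mu_3=0$. Then $a_2=0$, $a_4=g_2/2$, $a_6=-g_3$ and $\wp=r^{-2}$, so $r$ is a Hurwitz series over the stated ring. By (\ref{r1}) and (\ref{r2}),
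\[
\Bigl(\ln\frac{\sigma}{r}\Bigr)''=\frac{r'^2-rr''-1}{r^2}
=\frac{g_2}2\,\frac{r^2}{2!}+12g_3\,\frac{r^4}{4!}.
\]
Since $\ln(\sigma/r)=O(u^2)$, Lemma \ref{hur}(a) shows that $\ln(\sigma/r)$, and then $\sigma/r$, are Hurwitz series over the same ring. \qed

\medskip
The ring cannot be made smaller, because $\sigma=u-\frac{g_2}2\frac{u^5}{5!}-6g_3\frac{u^7}{7!}+\cdots$. In \cite{Bun} this ring is predicted from a finer conjecture of \cite{BB} on the $2$-adic and $3$-adic orders of the coefficients. We do not address that conjecture.

\section{\bf Integrality of the general elliptic genus.}

The {\it general elliptic genus} is $L_f$, where $f$ is the exponential of $F_\mu$. Grade $E$ by $\deg\mu_i=-2i$.

\begin{theorem}\label{genus}
For every closed stably complex manifold $M^{2n}$, the value $L_f(M^{2n})$ is an element of $E$ of degree $-2n$.
\end{theorem}

\pf We use the standard computation for the hypersurfaces $H_{ij}$, compare \cite{Buc}. Let $u$ and $v$ be the hyperplane classes of $\CP^i$ and $\CP^j$. The class $u+v$ is dual to $H_{ij}$ and restricts to the first Chern class of its normal bundle. Hence
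\[
L_f(H_{ij})=\operatorname{Res}_{u=0}\operatorname{Res}_{v=0}
\frac{f(u+v)\,du\,dv}{f(u)^{i+1}f(v)^{j+1}}.
\]
Substitute $u=g(t_1)$, $v=g(t_2)$. By Theorem \ref{law},
\[
\sum_{i+j\ge1}L_f(H_{ij})\,t_1^it_2^j=\frac{F_\mu(t_1,t_2)}{\rho(t_1)\rho(t_2)}\in E[[t_1,t_2]].
\]
The $H_{ij}$ generate $\Omega_U$ (section \ref{genera}), so $L_f(\Omega_U)\subset E$. If $\deg t=\deg u=2$ and $\deg s=6$, then $G$ and $f$ are homogeneous, of degrees $6$ and $2$. This gives the degree of $L_f(M^{2n})$. \qed

\medskip
Thus any five integers $\mu_i$ define an integer-valued genus.

\begin{example}
For $\mu_1=\mu_3=\mu_6=0$, equation (\ref{eq}) becomes $f'^2=1-2\mu_2f^2+(\mu_2^2-4\mu_4)f^4$. So $f$ is the elliptic sine, and its genus takes values in $\Z[\mu_2,\mu_4]$.
\end{example}

\section{\bf The exponential of the general Krichever genus.}

Krichever \cite{Kri} constructed a genus from the Baker--Akhiezer function. Its generalization in \cite{BB} is $L_\phi$, where $\phi=1/\Psi$ and $\Psi=u^{-1}+\cdots$ solves $\Psi'+\Psi/f=0$. In other words, $\phi$ is the unique series $u+\cdots$ with $\phi'/\phi=1/f$. The Hurwitz property of $\phi$ is deduced in \cite{BB} from that of $\sigma$. The following proof does not need the sigma function.

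\begin{theorem}\label{krich}
We have
\[
\phi(u)=r(u)\exp\Bigl(a_1u-a_3\int_0^u\frac{r^2}{2}\,du\Bigr).
\]
In particular $\phi$ is a Hurwitz series over $\Z[a_1,a_2,a_3,a_4,a_6]$.
\end{theorem}

\pf Since $\wp-a_2=r^{-2}$, formula (\ref{exp}) reads $1/f=r'/r+a_1-a_3r^2/2$. Integrate, and apply Lemma \ref{hur}(a). \qed

\medskip
It remains to identify $\Psi$ with the generalized Baker--Akhiezer function of \cite{BB}. Let $\zeta=\sigma'/\sigma$ and $\Phi(u;v)=\dfrac{\sigma(v-u)}{\sigma(u)\sigma(v)}\,e^{\zeta(v)u}$. The addition formula for $\zeta$ \cite[Ch.~XX]{WW} says that
\begin{equation}\label{BA}
\frac{\partial}{\partial u}\ln\Phi(u;v)=\frac12\,\frac{\wp'(u)+\wp'(v)}{\wp(u)-\wp(v)}.
\end{equation}

\begin{cor}
Let the $\mu_i$ be complex numbers such that the cubic is smooth and $a_6\ne0$. Choose $v$ with $\wp(v)=a_2$, and put $\alpha=a_3/\wp'(v)$. Then near $u=0$
\[
\Psi(u)=e^{-a_1u}\,\Phi(u;v)\Bigl(\frac{\Phi(u;-v)}{\Phi(u;v)}\Bigr)^{(1-\alpha)/2},
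\]
where the last factor equals $1$ at $u=0$.
\end{cor}

\pf We have $\wp'(v)^2=a_6\ne0$, so $\alpha$ is defined. Both sides begin with $u^{-1}$, and by (\ref{exp}) and (\ref{BA}) both have logarithmic derivative $-1/f$. \qed

\medskip
For $\mu_6=0$ we have $a_6=a_3^2$, and $v$ can be chosen with $\alpha=1$. Then $\phi=e^{a_1u}/\Phi(u;v)$ defines Krichever's genus, and Theorem \ref{krich} shows that it is a Hurwitz series over $\Z[a_1,a_2,a_3,a_4]$.

\end{document}
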